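# Sharp soliton asymptotics for the KdV shock problem, up to the elliptic zone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the KdV shock problem for initial data with a finite first moment, with no smoothness assumption, and with or without an edge resonance. Ahead of the wave front we find the optimal rate of convergence to the solitons of the discrete spectrum. We then prove that on every domain $x\ge 4c^2t-o(t)$ the solution is uniformly asymptotic to an explicit sum of solitons. This domain overlaps the elliptic zone and cannot be enlarged.

## 1. Introduction

### 1.1. Setting

Consider
$$q_t-6qq_x+q_{xxx}=0,\qquad q(\cdot,0)=q_0,$$
where $q_0$ is real and, for some $c>0$ and some real $m\ge1$,
$$\int_0^\infty(1+x)^m|q_0(x)|\,dx+\int_{-\infty}^0(1+|x|)\,|q_0(x)+c^2|\,dx<\infty. \tag{H$_m$}$$
Such data are $H^{-1}$ perturbations of a smooth step. Laurens [La, Theorems 1.1 and 1.2] proved that the solution map for $H^3$ perturbations extends continuously to $H^{-1}$ perturbations. Throughout, $q$ denotes this solution.

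Let $-\kappa_N^2<\dots<-\kappa_1^2<-c^2$, with $N\ge0$, be the eigenvalues of $-\partial^2+q_0$. Let $\gamma_j^{-1}$ be the $L^2$ norm of the right Jost solution at $k=i\kappa_j$. Let $R$ be the right reflection coefficient and $W$ the Wronskian of the two Jost solutions. Put
$$d\rho(\kappa)=\frac{2\kappa\sqrt{c^2-\kappa^2}}{\pi|W(i\kappa)|^2}\,\mathbf 1_{(0,c)}\,d\kappa+\sum_{j=1}^N\gamma_j^2\delta_{\kappa_j}.$$
By [EGLT], $|W(i\kappa)|$ is continuous on $[0,c]$ and positive on $[0,c)$. At $\kappa=c$ it is either nonzero (the nonresonant case) or has an exact square-root zero (the resonant case). Hence, for some $A_0>0$,
$$\rho'(\kappa)\sim A_0(c-\kappa)^\alpha\quad(\kappa\uparrow c),\qquad \alpha=\begin{cases}\ \ 1/2&\text{nonresonant},\\-1/2&\text{resonant}.\end{cases}\tag{1.1}$$
Set
$$\Pi(\kappa)=\prod_{j=1}^N\Big(\frac{\kappa_j-\kappa}{\kappa_j+\kappa}\Big)^2,\qquad A=A_0\Pi(c).$$
The solitons of the discrete spectrum are
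$$q^{sol}=-\sum_{j=1}^N\frac{8\kappa_j^2w_j}{(1+w_j)^2},\qquad w_j=\frac{\gamma_j^2}{2\kappa_j}e^{8\kappa_j^3t-2\kappa_jx}\prod_{i>j}\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2 .$$
We write
$$\mathcal E_\beta(t)=\sup\Big\{|q(x,t)-q^{sol}(x,t)|:\ x\ge4c^2t+\tfrac\beta c\log t\Big\}.$$

### 1.2. Previous results

Soliton asymptotics in $x\ge(4c^2+\varepsilon)t$ were obtained in [EGKT] for smooth, exponentially decaying data. The best results known to us closer to the front are the following.

* Egorova, Michor and Teschl [EMT2] proved $\mathcal E_\beta=O(t^{-\min\{m-3,\,\beta+1\}})$ for $\beta\ge0$. They assume $m\ge4$ moments on both half-lines, $m+3$ derivatives, and no resonance.
* In [EMT1] the same authors proved $\mathcal E_\beta=O(t^{-2\beta})$ for $2\beta=m-\frac32-\varepsilon$. They assume $m\ge3$ moments on both half-lines and two derivatives.
* Khruslov [Kh] showed that in $x>4c^2t-\frac{M}{2c}\log t$, with $M$ fixed, the solution splits into finitely many solitons, including ones generated by the edge of the continuous spectrum.
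* Egorova, Piorkowski and Teschl [EPT] justified the modulated elliptic wave of Gurevich and Pitaevskii [GP] for $x/t$ in compact subsets of $(-6c^2,4c^2)$. Their data are smooth and decay exponentially.

The last two domains do not meet. For the *modified* KdV equation, Bertola and Minakov [BM] analysed the corresponding transition zone using Laguerre parametrices. They assume an analytic reflection coefficient, no eigenvalues and no resonance.

### 1.3. New results

**Theorem 1 (optimal rate).** *Assume* (H$_m$) *with $m\ge1$, and let $\beta>-(1+\alpha)/2$.*

*(a) As $t\to\infty$,*
$$\mathcal E_\beta(t)=\big(C_*+o(1)\big)\,t^{-(2\beta+1+\alpha)}+o(t^{-m}),\qquad C_*=\frac{4cA\,\Gamma(1+\alpha)}{(16c^2)^{1+\alpha}}.$$

*(b) If $N\ge1$ and $q_0(x)=x^{-p-1}$ for large $x$, where $p>1$, then $\liminf_{t\to\infty}t^p\mathcal E_\beta(t)>0$.*

In the nonresonant case, the exponent $\min\{m-3,\beta+1\}$ of [EMT2] therefore improves to
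$$\min\{m,\ 2\beta+\tfrac32\}.$$
Neither entry can be increased, even for $C^\infty$ data, since the data in (b) satisfy (H$_m$) for every $m<p$. In the domain of [EMT1] we gain a factor $t^{-3/2}$, or $t^{-1/2}$ at resonance.

To describe the solution behind the front, put $y_a(\kappa)=\sqrt{|a^2-\kappa^2|/(c^2-\kappa^2)}$ for $c/2\le a<c$, and define
$$h(a)=\frac{\int_0^a\kappa^2y_a\,d\kappa}{\int_0^ay_a\,d\kappa},\qquad \xi(a)=12h(a)-6(c^2-a^2),\qquad \mathcal N(a)=\frac{12}\pi\int_a^c(\kappa^2-h(a))\,y_a\,d\kappa .$$
The equation $x/t=\xi(a)$ is the Gurevich–Pitaevskii modulation law. The function $\mathcal N$ is continuous and positive, and it tends to $0$ as $a\to c$.

For integers $1\le n\le t\mathcal N(c/2)$, let $a_n=a_n(t)$ be the largest solution of
$$t\,\mathcal N(a_n)=\theta_n:=n+\frac{\alpha-1}2 .$$
Define
$$X_n(t)=t\,\xi(a_n)+\frac{\log\Lambda_n}{2c},\qquad \Lambda_n=A(2c)^\alpha\,\Gamma(n)\Gamma(n+\alpha)\Big(\frac e{\theta_n}\Big)^{2\theta_n}.$$
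By Stirling's formula $\Lambda_n\to2\pi A(2c)^\alpha$, so $\log\Lambda_n$ is bounded.

**Theorem 2 (the whole transition zone).** *Assume* (H$_1$). *For every function $\ell(t)=o(t)$,*
$$\lim_{t\to\infty}\ \sup_{x\ge4c^2t-\ell(t)}\Big|\,q(x,t)-q^{sol}(x,t)+\sum_{1\le n\le t\mathcal N(c/2)}\frac{2c^2}{\cosh^2 c(x-X_n(t))}\Big|=0 .$$

We claim no rate here. For fixed $n$, formula (5.4) below at $u=0$ gives
$$X_n=4c^2t-\frac{2n-1+\alpha}{2c}\log(32c^3t)+\frac1{2c}\log\big(A(2c)^\alpha\Gamma(n)\Gamma(n+\alpha)\big)+o(1).$$
These are Khruslov's solitons. Theorem 2 locates all solitons with $n=o(t)$ to within $o(1)$.

**Corollary 3.** *Let $q_0$ satisfy the hypotheses of* [EPT, Theorem 1.1]. *Then the elliptic and soliton asymptotics hold, with error $o(1)$, on overlapping domains that cover $x\ge0$. The conclusion of Theorem 2 fails for $\ell(t)=\delta t$, for every $\delta>0$.*

**Method.** We split the Marchenko kernel into a large positive part, a soliton gas, and a small remainder. The gas solution equals $-8$ times a variance in a determinantal point process. This gives estimates that stay useful as the number of solitons grows.

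Several ingredients are known. Airy-kernel estimates for the Marchenko kernel appear in [CK], and the Hankel operator viewpoint in [GR]. The Coulomb gas form of soliton tau functions appears in [LL, LS]. Section 5 adapts the change-of-variables method for $\beta$-ensembles from [Sh, BFG].

Below, $C$ and $\epsilon$ are positive constants that may change from line to line.

## 2. Soliton gases

For a real function $F$, let $H_F^x$ be the operator on $L^2(x,\infty)$ with kernel $F(y+z)$. When $1+H_F^x$ is invertible, let $B_F(x,\cdot)$ solve the Marchenko equation
$$B_F(x,y)+F(x+y)+\int_x^\infty B_F(x,z)F(z+y)\,dz=0,\qquad y\ge x,$$
and put $q_F(x)=-2\frac d{dx}B_F(x,x)$. Note that
$$B_F(x,x)=-F(2x)+\big\langle F(x+\cdot),(1+H_F^x)^{-1}F(x+\cdot)\big\rangle.\tag{2.1}$$

Let $\mu$ be a finite positive measure on $[a,b]\subset(0,\infty)$, and let $F_\mu(s)=\int e^{-\kappa s}d\mu(\kappa)$. We abbreviate the subscript $F_\mu$ to $\mu$. In this section constants depend only on $a$ and $b$.

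The operator $H_\mu^x$ is nonnegative and of trace class. Let $\lambda_1(x)\ge\lambda_2(x)\ge\dots$ be its eigenvalues. After translation to $L^2(0,\infty)$, its quadratic form is
$$\int\Big|\int_0^\infty f(y)e^{-\kappa y}dy\Big|^2e^{-2\kappa x}d\mu(\kappa).$$
The min–max principle gives the following.

**(M)** Each $\lambda_j(x)$ is monotone and homogeneous of degree one in the measure $e^{-2\kappa x}d\mu$. In particular, if $\lambda_j\neq0$, the difference quotients of $\log\lambda_j$ lie in $[-2b,-2a]$. Adding a positive measure $\mu'$ to $\mu$ changes $\lambda_j$ by at most $\int\frac{e^{-2\kappa x}}{2\kappa}d\mu'$.

The operator $M$ on $L^2(\mu)$ with kernel $e^{-(\kappa+\kappa')x}/(\kappa+\kappa')$ has the same nonzero eigenvalues as $H^x_\mu$. Dyson's formula and Cauchy's determinant give $q_\mu=-2(\log\tau)''$, where
$$\tau=\det(1+M)=\sum_{k\ge0}\tau_k,\qquad \tau_k=\frac1{k!}\int\prod_{i<j}\Big(\frac{\varkappa_i-\varkappa_j}{\varkappa_i+\varkappa_j}\Big)^2\prod_{i=1}^k\frac{e^{-2\varkappa_ix}}{2\varkappa_i}\,d\mu(\varkappa_i).\tag{2.2}$$

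Dividing by $\tau$ defines a probability measure on finite configurations $\{\varkappa_i\}$. Let $\mathsf n$ be the number of points, $\bar n=\mathbb E\,\mathsf n$, and $S=\sum\varkappa_i$. Differentiating (2.2) gives
$$q_\mu=-8\operatorname{Var}S,\qquad \partial_x\mathbb EX=-2\operatorname{Cov}(S,X).\tag{2.3}$$

With $P=M(1+M)^{-1}$ we have
$$\mathbb E\prod f(\varkappa_i)=\det(1+fM)/\tau=\det\big(1+(f-1)P\big).$$
So $\mathsf n$ is distributed as a sum of independent Bernoulli variables with means $\lambda_j/(1+\lambda_j)$. Consequently
$$\mathbb E s^{\mathsf n}\le e^{(s-1)\bar n}\quad(s\ge1),\qquad \mathbb E\,\mathsf n^4\le C(1+\bar n)^4.\tag{2.4}$$
The same identity gives $\mathbb E\sum f(\varkappa_i)=\operatorname{tr}fP$ and
$$\operatorname{Var}\sum f(\varkappa_i)=\operatorname{tr}fPf(1-P)=\operatorname{tr}f^2P(1-P)+\tfrac12\iint(f(\kappa)-f(\kappa'))^2P(\kappa,\kappa')^2\,d\mu\,d\mu.\tag{2.5}$$

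The first lemma shows that any gas with narrow support is close to a train of separated solitons, whatever its mass.

**Lemma 2.1.** *Let $\eta=(b-a)/(b+a)$. Then:*

*(a) $\lambda_{j+1}\le\eta^2\lambda_j$ for all $j$.*

*(b) $\lambda_1\cdots\lambda_k\le\tau_k\le\lambda_1\cdots\lambda_k\prod_{l\ge1}(1-\eta^{2l})^{-1}$.*

*(c) $\operatorname{Var}S\le C$, and*
$$\Big|q_\mu+\sum_j\frac{8b^2\lambda_j}{(1+\lambda_j)^2}\Big|\le\frac{32b^2\eta}{1-\eta}.$$

*Proof.* Put $z=\frac{b-\kappa}{b+\kappa}\in[0,\eta]$. Define $J:\ell^2(\mathbb N_0)\to L^2(\mu)$ by $Je_l=\sqrt{2b}\,z^le^{-\kappa x}/(b+\kappa)$. Since
$$1-zz'=\frac{2b(\kappa+\kappa')}{(b+\kappa)(b+\kappa')},$$
we have $M=JJ^*$. Let $K=J^*J$, and let $V$ be the shift $Ve_l=e_{l+1}$. Then $zJ=JV$, so
$$V^*KV=J^*z^2J\le\eta^2K.$$
The left side is a compression of $K$ to a subspace of codimension one. Interlacing gives (a).

For (b), write $\tau_k=\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k}$ and use $\lambda_{i_j}\le\eta^{2(i_j-j)}\lambda_j$. The resulting sum is bounded by the generating function of partitions.

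For (c), let $\varphi(\lambda)=\lambda/(1+\lambda)$. By (a) and telescoping,
$$\Sigma:=\sum_j\frac{\lambda_j}{(1+\lambda_j)(1+\eta^2\lambda_j)}=\sum_j\frac{\varphi(\lambda_j)-\varphi(\eta^2\lambda_j)}{1-\eta^2}\le\frac1{1-\eta^2}.$$
In particular $\operatorname{Var}\mathsf n=\sum\lambda_j(1+\lambda_j)^{-2}\le\Sigma$.

The function $\varphi$ is operator concave and operator monotone, and $V$ is an isometry. Hence $V^*\varphi(K)V\le\varphi(V^*KV)\le\varphi(\eta^2K)$. Also $P=J(1+K)^{-1}J^*$ and $J^*(1-P)J=\varphi(K)$. So (2.5) gives
$$\operatorname{Var}\sum z(\varkappa_i)=\operatorname{tr}\big[(1+K)^{-1}V^*\varphi(K)V\big]\le\eta^2\Sigma .$$
We have $0\le b-\kappa\le2bz$ and $|\kappa-\kappa'|\le2b|z-z'|$. The last expression in (2.5) then shows that $\operatorname{Var}(b\mathsf n-S)\le4b^2\eta^2\Sigma$. By Cauchy–Schwarz,
$$|\operatorname{Var}S-b^2\operatorname{Var}\mathsf n|\le4b^2(\eta+\eta^2)\Sigma\le\frac{4b^2\eta}{1-\eta}.$$
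Now use (2.3). ∎

Next we perturb the gas. Define the signed measure $\psi_x=\delta_0+B_\mu(x,x+u)\,du$ on $[0,\infty)$. With $e_x(\kappa)=e^{-\kappa x}$ we have $B_\mu(x,y)=-\langle e_y,(1+M)^{-1}e_x\rangle$. Apply the rank-one determinant formula together with
$$\frac1{\kappa+\kappa'}-\frac1{\kappa'-ik}=\frac1{\kappa+\kappa'}\cdot\frac{-\kappa-ik}{\kappa'-ik}.$$
This gives Sato's formula
$$\hat\psi_x(k):=\int e^{iku}\psi_x(du)=\mathbb E\prod_j\frac{k-i\varkappa_j}{k+i\varkappa_j},\qquad k\in\mathbb R.\tag{2.6}$$
By (2.3) and Lemma 2.1(c),
$$|\hat\psi_x|\le1,\qquad|\partial_x\hat\psi_x|\le C,\qquad\|\hat\psi_x^2-1\|_{L^2(\mathbb R)}\le C\sqrt{\bar n}.\tag{2.7}$$
The last bound uses $|\hat\psi_x-1|\le\min\{2,\,2b\bar n/|k|\}$.

Each factor in (2.6) is the transform of $\delta_0-2\varkappa e^{-\varkappa u}du$. This measure has norm at most $5$ in the convolution algebra with weight $e^{au/2}$. So (2.3) and (2.4) give
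$$\int e^{au/2}\big(|\psi_x|+|\partial_x\psi_x|\big)(du)\le Ce^{C\bar n}.\tag{2.8}$$

**Lemma 2.2.** *Let $G$ be real and $C^1$ on $[2x_0,\infty)$. Assume that $G'$ is bounded, $\|G\|_{H^1}\le1$ and $\|H_G^{x_0}\|\le\frac12$. Let $F=F_\mu+G$. Then $q_F$ is continuous for $x>x_0$, and*
$$q_F-q_\mu=2D'+O(\|G\|_{H^1}^2),\qquad D(x)=\int G(2x+u)\,(\psi_x*\psi_x)(du).\tag{2.9}$$
*Moreover,*
$$|D'|\le Ce^{C\bar n}\big(\|G\|_\infty+\|G'\|_\infty\big),\tag{2.10}$$
$$|D'|\le C\big(\|G\|_{H^1}+\|G'\|_\infty+\sqrt{\bar n}\,\|G'\|_2\big).\tag{2.11}$$

*Proof.* Since $H_\mu^x\ge0$, we have $1+H_F^x\ge\frac12$. On $L^2(x,\infty)$ consider the invertible Volterra operator
$$(Uf)(y)=f(y)+\int_y^\infty B_\mu(y,z)f(z)\,dz=\int f(y+u)\,\psi_y(du).$$
The Marchenko equation says that $U(1+H^x_\mu)-1$ has a lower triangular kernel. Hence so does the self-adjoint operator $U(1+H^x_\mu)U^*-1$, which therefore vanishes. It follows that $\|U\|\le1$ and
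$$U(1+H_F^x)U^*=1+\mathcal G_x,\qquad \mathcal G_x=UH^x_GU^*,\qquad\|\mathcal G_x\|\le\tfrac12 .$$
The kernel of $\mathcal G_x$ is
$$\mathcal G(y,z)=\iint G(y+z+u+v)\,\psi_y(du)\,\psi_z(dv).$$
It does not depend on $x$, and $\mathcal G(x,x)=D(x)$.

Put
$$f_x(z)=\int G(x+z+u)\,\psi_x(du),\qquad g_x=Uf_x=\mathcal G(x,\cdot),\qquad v_x=-(1+\mathcal G_x)^{-1}g_x.$$
Then $(1+H_F^x)B_\mu(x,\cdot)=-F(x+\cdot)+f_x$ and $(1+H_F^x)U^*v_x=-f_x$. Thus $B_F(x,\cdot)=B_\mu(x,\cdot)+U^*v_x$. Evaluating at $x$,
$$B_F(x,x)-B_\mu(x,x)=v_x(x)=-D(x)+\langle g_x,(1+\mathcal G_x)^{-1}g_x\rangle .$$

The map $x\mapsto g_x$ is $C^1$ with values in $L^2\cap C_b$. For a fixed continuous $g\in L^2$, the Schur complement formula gives
$$\frac d{dx}\langle g,(1+\mathcal G_x)^{-1}g\rangle_{L^2(x,\infty)}=-\big[(1+\mathcal G_x)^{-1}g\big](x)^2.$$
Therefore
$$q_F-q_\mu=2D'+4\langle\partial_xg_x,v_x\rangle+2v_x(x)^2 .$$
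Plancherel's theorem, (2.7) and $\|U\|\le1$ give
$$\|g_x\|\le\|G\|_2,\qquad \|v_x\|\le2\|G\|_2,\qquad \|\partial_xg_x\|\le C\|G\|_{H^1}.$$
Extend $G$ to $\mathbb R$ by reflection. Then $\|\hat G\|_1\le C\|G\|_{H^1}$, so $|D|\le C\|G\|_{H^1}$. This proves (2.9).

Finally,
$$D'=2\int G'(2x+u)\,(\psi_x*\psi_x)(du)+2\int G(2x+u)\,(\psi_x*\partial_x\psi_x)(du).\tag{2.12}$$
Estimate (2.10) follows from (2.8). By (2.7), the first integral in (2.12) equals $G'(2x)+O(\sqrt{\bar n}\,\|G'\|_2)$, and the second is $O(\|\hat G\|_1)$. This proves (2.11). ∎

## 3. The Marchenko kernel for rough data

Let $\sigma(x)=\int_x^\infty|q_0|$ and
$$F_0=F_R+F_\rho,\qquad F_R(s)=\frac1{2\pi}\int R(k)e^{iks}dk.$$
We use the following standard facts.

**(S1)** ([Ma, Ch. 3], [EGLT].) We have $|R|\le1$ and $R\in L^2$. The right transformation kernel $B_0$ of $q_0$ solves the Marchenko equation for $F_0$. The function $F_0$ is locally absolutely continuous. On each right half-line,
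$$|B_0(x,y)|\le C\sigma\big(\tfrac{x+y}2\big),\qquad|F_0(2x)|\le C\sigma(x),\qquad|F_0'(2x)-\tfrac14q_0(x)|\le C\sigma(x)^2 .$$

**(S2)** ([EGT], [EMT1].) Suppose that $q_0$ is smooth and constant near $\pm\infty$. Then $q(\cdot,t)$ is a Schwartz perturbation of a smooth step, and $q(\cdot,t)=q_{F(\cdot,t)}$ with
$$F(s,t)=\frac1{2\pi}\int R(k)e^{8ik^3t+iks}dk+\int e^{8\kappa^3t-\kappa s}d\rho(\kappa).\tag{3.1}$$

Let $E_t(s)=(24t)^{-1/3}\operatorname{Ai}((24t)^{-1/3}s)$ be the kernel of the unitary Fourier multiplier $e^{8ik^3t}$. We have $|E_t|\le Ct^{-1/3}$. The primitive $\tilde E_t(s)=\int_{-\infty}^sE_t$ is bounded uniformly in $t$. Shifting the Fourier contour to $\operatorname{Im}k=b$ gives
$$|E_t(s)|+|E_t'(s)|\le C_b\,e^{8b^3t-bs}\qquad(b>0,\ t\ge1).\tag{3.2}$$
Also $E_t*e^{-\kappa s}=e^{8\kappa^3t-\kappa s}$ for $\kappa>0$.

So (3.1) can be written as the absolutely convergent integral $F(\cdot,t)=E_t*F_0$. We take this as the definition of $F$ under (H$_1$). We split
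$$F=F_\mu+G,\qquad d\mu=e^{8\kappa^3t}\,\mathbf 1_{\kappa\ge c/8}\,d\rho,\tag{3.3}$$
where $G=E_t*G_0$ and $G_0(s)=F_0(s)-\int_{\kappa\ge c/8}e^{-\kappa s}d\rho$.

**Lemma 3.1.** *For large $t$, the function $G(\cdot,t)$ is $C^1$, and*
$$|G(s,t)|+t^{1/3}|\partial_sG(s,t)|\le C\big(\sigma(s/5)+e^{-\epsilon s}\big)\qquad(s\ge4c^2t).$$
*Moreover $\|H_G^{2c^2t}\|\to0$ as $t\to\infty$.*

*Proof.* Fix a smooth function $\chi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Let $\chi_r=\chi(\cdot-r)$. By (S1),
$$|G_0(s)|+\int_s^\infty|G_0'|\le C\big(\sigma(s/2)+e^{-cs/8}\big),\qquad s\ge0 .$$
Take $b=c/4$. For $s\le0$ we have $G_0=F_R+O(e^{c|s|/8})$. Hence $\int_{-\infty}^re^{bs}|G_0|\,ds\le Ce^{br}$ for $r\ge0$. By (3.2), the function $E_t*((1-\chi_r)G_0)$ and its derivative are
$$O\big(e^{b(c^2t/2-s+r)}\big).\tag{3.4}$$

The other part is $E_t*(\chi_rG_0)=\tilde E_t*(\chi_rG_0)'$. It is bounded by $C\|(\chi_rG_0)'\|_1$. Its derivative is continuous and bounded by $Ct^{-1/3}\|(\chi_rG_0)'\|_1$. Choosing $r=s/2$ proves the pointwise estimate.

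For the operator norm take $r=2c^2t$. The part (3.4) has exponentially small Hilbert–Schmidt norm. The norm of the other part is at most the supremum of its Fourier transform, hence at most $\|\chi_rG_0\|_1$. This tends to $0$ because $\sigma\in L^1(0,\infty)$. ∎

Under (H$_m$) we have $\sigma(x)=o(x^{-m})$. So, with norms taken on $[4c^2t,\infty)$,
$$\|G\|_\infty+t^{1/3}\|G'\|_\infty=o(t^{-m}),\qquad\|G\|_2+t^{1/3}\|G'\|_2=o(t^{1/2-m}).\tag{3.5}$$
In particular, Lemma 2.2 applies with $x_0=2c^2t$ when $t$ is large.

**Lemma 3.2.** *For large $t$ we have $q(\cdot,t)=q_{F(\cdot,t)}$ on $x>2c^2t$. In particular, $q(\cdot,t)$ is continuous there.*

*Proof.* Fix $t$. Choose data $q_0^j$ as in (S2) with $\int(1+|x|)|q_0^j-q_0|\,dx\to0$. By [La], $q^j(\cdot,t)\to q(\cdot,t)$ in distributions.

Let $\sigma_j(x)=\int_x^\infty|q_0^j-q_0|$. The iteration series for the transformation kernels gives
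$$|B_0^j-B_0|(x,2s-x)\le C\sigma_j(s)+o(1)\sigma(s)$$
on right half-lines. On the diagonal, the Marchenko equation is the Volterra equation
$$F_0(2x)+2\int_x^\infty B_0(x,2s-x)F_0(2s)\,ds=-\tfrac12\int_x^\infty q_0 .$$
Gronwall's inequality gives $|F_0^j-F_0|(2x)\le C\sigma_j(x)+o(1)\sigma(x)$.

Hence $\chi_r(F_0^j-F_0)\to0$ in $L^1\cap L^2$ for every fixed $r$. Its convolution with $E_t$ tends to $0$ in $L^2\cap L^\infty$ and in Hankel operator norm.

For the remaining part, note that $F_R^j$ is bounded in $H^{-1}$, because $|R^j|\le1$. The operators $-\partial^2+q_0^j$ are uniformly bounded below. So $\rho$ and all $\rho^j$ are supported in one interval $[0,b-1]$. Testing $F_{\rho^j}=F_0^j-F_R^j$ against a nonnegative bump function shows that the masses of the $\rho^j$ are bounded. By (3.2),
$$\big|E_t*\big((1-\chi_r)(F_0^j-F_0)\big)(s)\big|\le C_t\,e^{r-bs}\qquad(r\le0),$$
uniformly in $j$.

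Let $j\to\infty$ and then $r\to-\infty$. We find that $F^j(\cdot,t)\to F(\cdot,t)$ in $L^2\cap L^\infty(4c^2t,\infty)$, and that the Hankel operators converge in norm. Since $1+H_F^x\ge\frac12$, formula (2.1) gives $B_{F^j}(x,x)\to B_F(x,x)$ uniformly for $x\ge2c^2t$. Differentiating in the sense of distributions finishes the proof. ∎

## 4. Proof of Theorem 1

Write $\mu=\mu^d+\mu^c$ for the discrete and continuous parts of the measure in (3.3). Put
$$\mathcal T(x)=\int\frac{e^{-2\kappa x}}{2\kappa}\,d\mu^c,\qquad x_\beta=4c^2t+\tfrac\beta c\log t .$$
The function $\mathcal T$ is decreasing. By (1.1) and Laplace's method, for every continuous $f>0$,
$$\int f(\kappa)e^{-2\kappa x_\beta}d\mu^c\sim f(c)A_0\Gamma(1+\alpha)(16c^2t)^{-1-\alpha}t^{-2\beta}.\tag{4.1}$$
The right side tends to $0$ because $2\beta+1+\alpha>0$.

**Part (a).** For $x\ge x_\beta$ we have $\bar n\le N+\mathcal T\le C$. Lemma 3.2, (2.9), (2.10) and (3.5) give
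$$q-q_\mu=o(t^{-m})+o(t^{1-2m})=o(t^{-m}).\tag{4.2}$$

Next consider the gas of $\mu^d$. For $x/t$ near $4\kappa_j^2$, every configuration has exponentially small probability except $\{\kappa_j,\dots,\kappa_N\}$ and $\{\kappa_{j+1},\dots,\kappa_N\}$. The ratio of these two probabilities is $w_j$. Away from these rays a single configuration dominates. So (2.3) gives the classical estimate
$$q_{\mu^d}=q^{sol}+O(e^{-\epsilon t})\quad\text{uniformly in }x.\tag{4.3}$$

For $I\subset\{1,\dots,N\}$, let $\pi_I(x)$ be the probability of the configuration $\{\kappa_j\}_{j\in I}$ in this gas. By (2.3), $|\pi_I'|+|\pi_I''|\le C\pi_I$. Let $\tau^I$ be the tau function of the measure $\prod_{j\in I}\big(\frac{\kappa_j-\kappa}{\kappa_j+\kappa}\big)^2d\mu^c$. By (2.2), the quotient of the tau functions of $\mu$ and $\mu^d$ is $\sum_I\pi_I\tau^I$. Also
$$|\partial_x^l\tau_k^I|\le(2ck)^l\,\mathcal T^k/k!\,.$$
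Hence, for $x\ge x_\beta$,
$$q_\mu-q_{\mu^d}=-2\Big(\sum_I\pi_I\tau_1^I\Big)''+O(\mathcal T^2)=O(\mathcal T).\tag{4.4}$$

For $x\ge4c^2t+\sqrt t$ this is $O(e^{-\epsilon\sqrt t})$. For $x_\beta\le x\le4c^2t+\sqrt t$, we have $\pi_I=O(e^{-\epsilon t})$ unless $I=\{1,\dots,N\}$. There (4.4) becomes
$$q_\mu-q_{\mu^d}=-(4+o(1))\int\kappa\,\Pi(\kappa)\,e^{-2\kappa x}d\mu^c .$$
The integral is largest at $x=x_\beta$. Combining this with (4.1)–(4.3) proves (a).

**Part (b).** Let $x=4\kappa_N^2t+O(1)$ be the point where $w_N=\frac12$, and let $s=2x$. At this point $\mathcal T$ is exponentially small. By (4.3) and (4.4), so is $q_\mu-q^{sol}$.

All configurations other than $\emptyset$ and $\{\kappa_N\}$ have exponentially small total probability. So (2.3) and (2.6) give
$$\hat\psi_x(0)=\mathbb E(-1)^{\mathsf n}=\frac{1-w_N}{1+w_N}+o(1),$$
together with the corresponding formula for the $x$-derivative. In particular, $\partial_x[\hat\psi_x(0)^2]$ has a nonzero limit.

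Since $\sigma(x)=x^{-p}/p$ for large $x$, Lemma 3.1 gives $\|G'\|_\infty=O(t^{-p-1/3})$ and $\|G\|_{H^1}^2=O(t^{1-2p})$. Both are $o(t^{-p})$. Insert $|G(s+u)-G(s)|\le u\|G'\|_\infty$ into (2.12), and use (2.8) and (2.9). We obtain
$$q-q^{sol}=2G(s,t)\,\partial_x[\hat\psi_x(0)^2]+o(t^{-p}).$$

It remains to bound $|G(s,t)|$ from below. By (S1), $G_0'(u)\sim\frac14(u/2)^{-p-1}$ as $u\to\infty$, so $|G_0(s)|\asymp t^{-p}$. As in Lemma 3.1,
$$G(s,t)=\int\tilde E_t(s-u)\,(\chi_{s/2}G_0)'(u)\,du+O(e^{-\epsilon t}).$$
Now $\tilde E_t(v)-\mathbf 1_{v>0}\to0$ uniformly for $|v|\ge\sqrt t$, and $\|(\chi_{s/2}G_0)'\|_1=O(t^{-p})$. The range $|s-u|\le\sqrt t$ contributes $O(t^{-p-1/2})$. Thus $G(s,t)=G_0(s)+o(t^{-p})$, which proves (b). ∎

## 5. Locating the solitons behind the front

### 5.1. The equilibrium measure

Let $a\in[c/2,c)$ and $d=c-a$. The function $y_a$ decreases on $(0,a)$, so $h(a)\le a^2/3$. On the same interval,
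$$0\le1-y_a\le\frac{c^2-a^2}{c^2-\kappa^2},$$
so $h(a)=c^2/3+O(d\log(c/d))$. It follows that
$$10cd\le4c^2-\xi(a)\le Cd\log(c/d),\qquad \mathcal N(a)\sim4c^2d\quad(d\to0).\tag{5.1}$$
In particular $c-a_n\asymp n/t$, uniformly in $n$.

Write $\Theta(\kappa)=2\kappa x-8\kappa^3t$. Directly from this definition, for any $\delta>0$,
$$\Theta(\kappa)\ge\tfrac12c^2\delta t\qquad\text{if }\ \tfrac c8\le\kappa\le c-\delta\ \text{ and }\ x\ge4c^2t-2c\delta t.\tag{5.2}$$

Now let $x=t\xi(a)$, and define $d\omega=\frac{12t}\pi(\kappa^2-h)\,y_a\,d\kappa$ on $[a,c]$. This positive measure has mass $t\mathcal N(a)$. We claim that
$$2\int\log\Big|\frac{\kappa-\kappa'}{\kappa+\kappa'}\Big|\,d\omega(\kappa')=\Theta(\kappa),\qquad\kappa\in[a,c].\tag{5.3}$$

Indeed, for $\lambda\notin[a^2,c^2]$,
$$\int\frac{2\kappa'\,d\omega(\kappa')}{\lambda-\kappa'^2}=x-12t\lambda+12t(\lambda-h)\sqrt{\frac{\lambda-a^2}{\lambda-c^2}} .$$
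This holds because both sides have the same jump, have at most inverse square-root singularities, and vanish at infinity. For the right side, the last property is the relation $x=t\xi(a)$.

So the difference of the two sides of (5.3) has derivative $24t(\kappa^2-h)y_a$ on $(0,a)$ and derivative $0$ on $(a,c)$. It vanishes at $\kappa=0$. By the definition of $h$ it also vanishes at $\kappa=a$. This proves (5.3).

### 5.2. Fluctuations of the Laguerre ensemble

Let $d\nu=\frac2\pi\sqrt{(1-u)/u}\,du$ be the Marchenko–Pastur law on $[0,1]$. It satisfies the classical identity
$$2\int\log|u-v|\,d\nu(v)=4u-2\log(4e),\qquad u\in[0,1].$$

Let $\theta=\theta_n$ and $k\in\{n-1,n\}$. Then $\theta\ge\frac14$, $|k-\theta|\le1$ and $k\le4\theta$. Let $\mathbf E_k$ and $\mathbf P_k$ refer to the probability density
$$\frac1{k!\,Z_k}\prod_{i<j}(u_i-u_j)^2\prod_{i=1}^ku_i^\alpha e^{-4\theta u_i}\quad\text{on }(0,\infty)^k .$$
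Since $2n-1+\alpha=2\theta$, the norms of the Laguerre polynomials give
$$Z_n/Z_{n-1}=\Gamma(n)\Gamma(n+\alpha)(4\theta)^{-2\theta}.$$
Put $\zeta=\sum_i\delta_{u_i}-\theta\nu$ and $\hat\zeta(p)=\int\cos(p\sqrt u)\,d\zeta(u)$.

**Lemma 5.1.** *Uniformly in $n\ge1$, $p\in\mathbb R$ and $Y\ge4$,*
$$\mathbf E_k\exp\frac{\epsilon\,\hat\zeta(p)^2}{(1+p^2)^4}\le C,\qquad\mathbf P_k(\max u_i>Y)\le \frac CY .$$

*Proof.* We first bound the mean of $\hat\zeta(p)$. Let $\mathsf h_l$ be the normalized Hermite functions, and let
$$\varphi_l(p)=\int\cos(py)\,\mathsf h_l(y)^2\,dy=e^{-p^2/4}L_l(p^2/2).$$
Since $\alpha=\pm\frac12$, the Laguerre polynomials in $u$ reduce to Hermite polynomials in $2\sqrt{\theta u}$. The formula for the one-point density therefore gives
$$\mathbf E_k\sum_i\cos(p\sqrt{u_i})=\sum_{j=0}^{k-1}\varphi_{2j+\alpha+1/2}\Big(\frac p{2\sqrt\theta}\Big).$$

Laguerre's equation reads $\varphi_l''+\varphi_l'/p+(2l+1)\varphi_l=p^2\varphi_l/4$, and $|\varphi_l|\le1$. Put $f=\varphi_l-J_0(\sqrt{2l+1}\,p)$. The quantity $(f'^2+(2l+1)f^2)^{1/2}$ vanishes at $p=0$ and has derivative at most $p^2/4$ for $p>0$. Hence $|f|\le p^4/48$, a form of Hilb's estimate.

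The function $s\mapsto J_0(p\sqrt s)-1$ vanishes at $0$ and has Lipschitz constant $p^2/4$. Also $\int_0^1J_0(p\sqrt s)\,ds=\int\cos(p\sqrt u)\,d\nu$. Comparing the Riemann sum at the points $s=(j+\frac{\alpha+1}2)/\theta$ with the integral, we get
$$|\mathbf E_k\hat\zeta(p)-\hat\zeta(0)|\le C(p^2+p^4),\qquad|\hat\zeta(0)|=|k-\theta|\le1.\tag{$*$}$$

In the variables $w_i=\sqrt{u_i}$, on the convex set $0<w_1<\dots<w_k$, the density is $e^{-4\theta|w|^2}$ times a log-concave function. Here we use $2\alpha+1\ge0$. For such a measure, a function with Lipschitz constant $L$ deviates from its mean by more than $s$ with probability at most $2e^{-4\theta s^2/L^2}$ [BL]. For $\hat\zeta(p)$ we have $L^2\le kp^2\le4\theta p^2$. Together with $(*)$, this proves the first bound.

For the second, take an even smooth function $f$ with $\mathbf 1_{[-1/2,1/2]}\le f\le\mathbf 1_{[-1,1]}$. Write $f(w)=\int\hat f(p)\cos(pw)\,dp$. By $(*)$,
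$$\mathbf P_k(\max u_i>Y)\le\mathbf E_k\int\big(1-f(\sqrt{u/Y})\big)d\zeta=\int\hat f(p)\,\mathbf E_k\big[\hat\zeta(0)-\hat\zeta(p/\sqrt Y)\big]dp\le\frac CY.\qquad∎$$

### 5.3. Eigenvalue asymptotics

**Proposition 5.2.** *Let $\sqrt t\le\ell_1(t)=o(t)$ and $\delta=\sqrt{\ell_1/t}$. Let $\tilde\lambda_j(x)$ be the eigenvalues for the measure $d\tilde\mu=\Pi\,\mathbf 1_{[c-\delta,c]}\,d\mu^c$. Then*
$$\tilde\lambda_n\big(t\xi(a_n)\big)=\Lambda_n+o(1)\qquad(t\to\infty),$$
*uniformly over all $n$ with $t\xi(a_n)\ge4c^2t-\ell_1$.*

*Proof.* Put $a=a_n$, $\theta=\theta_n$, $x=t\xi(a)$, $d=c-a$ and $Y=\log^2(c/d)$. By (5.1), $d\to0$ uniformly and $td\ge\epsilon$. All estimates below are uniform in $n$.

*Step 1: a change of variables.* In the variable $s=(c-\kappa)/d$ we have $d\omega=\theta g(s)\,d\nu(s)$. Here $g$ is a constant multiple of $(\kappa^2-h)\sqrt{(\kappa+a)/(\kappa+c)}$, and $\int g\,d\nu=1$. Thus $g$ is analytic and $g=1+O(dY)$ on $|s|\le2Y$.

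We construct a map $T$ that pushes $\nu$ to $g\nu$. For $f\in\{1,g\}$ define
$$\begin{aligned}
\Psi_0^f(s)&=\Big(\int_0^sf(v)\sqrt{\tfrac{1-v}v}\,dv\Big)^2&&\text{near }[0,\tfrac34],\\
\Psi_1^f(s)&=\operatorname{sgn}(s-1)\,\Big|\int_1^sf(v)\sqrt{\tfrac{|1-v|}v}\,dv\Big|^{2/3}&&\text{near }[\tfrac12,3],\\
\Psi_2^f(s)&=\int_1^sf(v)\sqrt{\tfrac{v-1}v}\,dv&&\text{near }[2,Y].
\end{aligned}$$
Each function extends analytically to a complex neighbourhood of its interval, of width independent of $d$. For $\Psi_0^f$ and $\Psi_1^f$, this is seen by substituting $v=rs$ and $v=1+r(s-1)$, respectively.

On these neighbourhoods,
$$|(\Psi_i^1)'|\ge\epsilon,\qquad |(\Psi_i^1)''|\le C,\qquad \Psi_i^g-\Psi_i^1=O(dY^2).$$
By Rouché's theorem, the equation $\Psi_i^g(T)=\Psi_i^1(u)$ has a unique solution $T$ near $u$. The three equations are equivalent on the overlaps. For the first two this uses $\int g\,d\nu=1$.

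We obtain a function $T(u)=u+O(dY^2)$, analytic in a neighbourhood of $[0,Y]$ of fixed width. It is real and increasing on $[0,Y]$, fixes $0$ and $1$, and pushes $\nu$ to $g\nu$.

Put $\phi(u)=c-d\cdot T(u)$, so that $\phi$ pushes $\theta\nu$ to $\omega$. Define
$$L(u,v)=\log\frac{\phi(v)-\phi(u)}{(u-v)(\phi(u)+\phi(v))}=\log\frac d{2c}+L_1(u,v),\qquad L_2(u)=\alpha\log\frac{T(u)}u .$$
By Cauchy's estimates, $L_1$ and $L_2$ are analytic and $O(dY^2)$ in smaller neighbourhoods of fixed width. Subtracting the Marchenko–Pastur identity from (5.3) gives
$$\Theta(\phi(u))=2\theta\int L(u,v)\,d\nu(v)+4\theta u-2\theta\log(4e)\tag{5.4}$$
for $u\in[0,1]$. By analyticity, (5.4) holds on all of $[0,Y]$.

*Step 2: reduction to a model measure.* Let $d\mu^*=A(c-\kappa)^\alpha e^{8\kappa^3t}d\kappa$. By (1.1), $d\tilde\mu=(1+o(1))\,d\mu^*$ on $[c-\delta,c]$. By (M), replacing $\tilde\mu$ by $\mu^*|_{[c-\delta,c]}$ multiplies each eigenvalue by $1+o(1)$.

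We now move the left endpoint from $c-\delta$ to $\phi(Y)$. Estimate (5.2) applies with $\delta$, because $\ell_1=o(\delta t)$. It also applies with $c-\phi(Y)\sim dY$ in place of $\delta$, by (5.1). Since $\delta t\to\infty$ and $tdY\to\infty$, (M) shows that each eigenvalue changes by $o(1)$.

It therefore suffices to treat $\mu^*|_{[\phi(Y),c]}$. For this measure $\eta\to0$, so Lemma 2.1(b) gives
$$\lambda_n=(1+o(1))\,\tau_n/\tau_{n-1}.$$

*Step 3: comparison with the Laguerre ensemble.* Substitute $\varkappa_i=\phi(u_i)$ in (2.2). Since $e^{L(u,u)}=|\phi'(u)|/(2\phi(u))$,
$$\tau_k=\frac{(Ad^\alpha)^k}{k!}\int_{[0,Y]^k}\exp\Big(\sum_{i,j}L(u_i,u_j)+\sum_i\big[L_2(u_i)-\Theta(\phi(u_i))\big]\Big)\prod_{i<j}(u_i-u_j)^2\prod_iu_i^\alpha\,du_i .$$
Insert (5.4) and complete the square. For $k\in\{n-1,n\}$ this gives the exact identity
$$\tau_k=Q\,\big(Ad^\alpha(4e)^{2\theta}\big)^k\Big(\frac d{2c}\Big)^{(k-\theta)^2}Z_k\;\mathbf E_k\big[e^{\mathcal R}\,\mathbf 1_{\max u_i\le Y}\big],\tag{5.5}$$
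where
$$\mathcal R=\iint L_1\,d\zeta\,d\zeta+\int L_2\,d\zeta,\qquad Q=\exp\Big(\theta\int L_2\,d\nu-\theta^2\iint L\,d\nu\,d\nu\Big).$$
The factor $Q$ does not depend on $k$.

*Step 4: the expectation in (5.5) tends to $1$.* Multiply $L_1(w^2,w'^2)$ and $L_2(w^2)$ by even smooth cutoffs in each variable. We take cutoffs that equal $1$ for $w^2\le Y$ and vanish for $w^2\ge Y+\epsilon$.

The resulting functions are even in each variable. Each of their derivatives of fixed order has $L^1$ norm $O(dY^C)=o(1)$. So their cosine transforms are bounded by $o(1)(1+p^2)^{-3}(1+p'^2)^{-3}$ and $o(1)(1+p^2)^{-3}$, respectively.

By Cauchy–Schwarz, on the event $\max u_i\le Y$,
$$|\mathcal R|\le o(1)(1+\Xi),\qquad\Xi=\int_{\mathbb R}\frac{\hat\zeta(p)^2}{(1+p^2)^4}\,\frac{dp}{\pi(1+p^2)},$$
where the $o(1)$ is deterministic. Jensen's inequality and Lemma 5.1 give $\mathbf E_ke^{\epsilon\Xi}\le C$. Lemma 5.1 also shows that the event has probability tending to $1$. So the expectation tends to $1$.

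Finally, $(n-\theta)^2-(n-1-\theta)^2=-\alpha$. Therefore (5.5) yields
$$\frac{\tau_n}{\tau_{n-1}}=(1+o(1))\,Ad^\alpha(4e)^{2\theta}\Big(\frac d{2c}\Big)^{-\alpha}\frac{\Gamma(n)\Gamma(n+\alpha)}{(4\theta)^{2\theta}}=(1+o(1))\,\Lambda_n .\qquad∎$$

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** We may assume $\ell\ge\sqrt t$. By (5.1), there is $\epsilon_0>0$ such that
$$X_n\le4c^2t-\epsilon_0n+C\quad\text{for all }n.\tag{6.1}$$
For $x\ge4c^2t+\ell$, the sum over $n$ is therefore $o(1)$, and Theorem 1(a) with $\beta=0$ gives the claim.

It remains to treat the window $|x-4c^2t|\le\ell$, where $q^{sol}=o(1)$. Put $n_t=\lceil2\ell/\epsilon_0\rceil$. By (6.1), the terms with $n\ge n_t$ sum to $o(1)$ in the window. By (5.1), we can choose $\ell_1=o(t)$ such that $\ell_1\ge\ell$ and $t\xi(a_n)\ge4c^2t-\ell_1$ for all $n\le n_t$. Let $\delta$ and $\tilde\mu$ be as in Proposition 5.2.

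*Step 1: removing $G$.* In the window, $\mathcal T\le Ce^{2c\ell}$. Since $\mu^d$ contributes an operator of rank $N$, the gas of $\mu$ satisfies $\lambda_{N+1}\le\mathcal T$. Lemma 2.1(a) then gives $\bar n\le C\ell$. By Lemma 3.2, (2.9), (2.11) and (3.5) with $m=1$,
$$q-q_\mu=O\big(t^{-1/2}+\sqrt\ell\;t^{-5/6}\big)=o(1).$$

*Step 2: narrowing the gas.* In the gas of $\mu$, let $\Omega$ be the event that all of $\kappa_1,\dots,\kappa_N$ are present and no point lies in $[c/8,c-\delta)$. By (2.2), conditionally on $\Omega$ the other points form the gas of $\tilde\mu$. Hence
$$q_{\tilde\mu}=-8\operatorname{Var}(S\mid\Omega).$$

Since $P\le M$, (5.2) bounds the expected number of points in $[c/8,c-\delta)$ by $Ce^{-\epsilon\delta t}$.

Adding $\kappa_j$ to a configuration of $\mathsf n$ points that does not contain it multiplies the weight by at least $e^{\epsilon t}C^{-\mathsf n}$. By (2.4), the probability that $\kappa_j$ is absent is therefore at most
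$$e^{-\epsilon t}\,\mathbb EC^{\mathsf n}\le e^{-\epsilon t+C\ell}.$$

Since $\delta t\ge t^{3/4}$ and $\ell=o(t)$, we conclude that $\mathbb P(\Omega^c)\le Ce^{-\epsilon t^{3/4}}$. Also $\mathbb ES^4\le Ct^4$ by (2.4). Thus
$$|q_\mu-q_{\tilde\mu}|\le C\big(\mathbb P(\Omega^c)\,\mathbb ES^4\big)^{1/2}=o(1).$$

*Step 3: identifying the solitons.* Put $f_n(x)=\frac12\log\tilde\lambda_n(x)$. Lemma 2.1 on the interval $[c-\delta,c]$ gives
$$q_{\tilde\mu}=-\sum_{n\ge1}\frac{2c^2}{\cosh^2f_n}+O(\delta),\qquad f_n-f_{n+1}\ge\log\frac c\delta\to\infty .\tag{6.2}$$
By (M), the difference quotients of $f_n$ lie in $[-c,-c+\delta]$. Together with Proposition 5.2, this gives
$$|f_n(x)+c(x-X_n)|\le o(1)\big(1+|f_n(x)|\big)$$
uniformly for $x\in\mathbb R$ and $n\le n_t$. By the mean value theorem,
$$\big|\cosh^{-2}f_n-\cosh^{-2}c(x-X_n)\big|\le o(1)\,e^{-|f_n|}.$$
The separation in (6.2) gives $\sum_ne^{-|f_n|}\le C$. So the total error from the terms $n\le n_t$ is $o(1)$.

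In the window, $x-X_{n_t}\ge\ell-C$, so $f_{n_t}\to-\infty$ uniformly. By the separation again, the terms of (6.2) with $n>n_t$ sum to $o(1)$. This proves the theorem. ∎

**Proof of Corollary 3.** By [EPT, Theorem 1.1], $q=q^{mod}+O(t^{-1})$ uniformly for $x/t$ in compact subsets of $(-6c^2,4c^2)$. Here $q^{mod}$ is a modulated one-gap solution with spectrum $[-c^2,-a^2]\cup[0,\infty)$, where $a=a(x/t)<c$ is continuous. The trace formula gives $q^{mod}\ge-c^2-a^2$.

A diagonal argument gives a positive function $\ell(t)=o(t)$ such that $q-q^{mod}\to0$ uniformly on $0\le x\le4c^2t-\ell(t)$. Theorem 2 applies on $x\ge4c^2t-2\ell(t)$, so the two domains overlap.

Now fix $\delta\in(0,c^2)$, and let $n=\lfloor\delta't\rfloor$ with $\delta'>0$ small. By (5.1), $X_n/t$ stays in a compact subset of $(4c^2-\delta,4c^2)$. At $x=X_n$, the approximation of Theorem 2 is at most $-2c^2$, whereas $q\ge-2c^2+\epsilon$ for large $t$. So the conclusion of Theorem 2 fails for $\ell=\delta t$, and hence also for every larger $\delta$. ∎
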